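# Superfluid density of quasi-one-dimensional hard-core bosons without phase slippage: Bounds uniform in the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the superfluid density $\rho_s$ of half-filled hard-core bosons on a long lattice of width $L$, where phase slippage is removed by giving one row a rigid phase. The bounds are uniform in the length. For a film, $\rho_s=O(1/L)$ when correlations in the infinite plane decay exponentially. At every other temperature, $\rho_s$ exceeds a positive constant independent of both width and length. For a wide bar with periodic cross section, a single rigid row yields at least half the bulk condensate density. We also prove that the device used in earlier simulations, a row with transfer integral $t^*\to\infty$, does not produce a rigid row: it decouples from the rest of the system.

## I. Introduction

The superfluid response of a Bose system depends strongly on its shape. A plane is superfluid below the Berezinskii-Kosterlitz-Thouless (BKT) temperature $T_{\rm BKT}$ [1], and a three-dimensional sample below $T_\lambda$. A sufficiently long tube has no equilibrium stiffness at any $T>0$, because its phase can slip. Torsional oscillators nevertheless detect superfluidity of $^4$He in straight nanopores, both for adsorbed films [2] and for filled pores [3].

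Shevchenko attributed such a response to the slow relaxation of supercurrents [4]. Machta and Guyer distinguished a density $\rho_{\rm p}$, which includes phase slips and vanishes with increasing length, from a density $\rho_s$, which excludes them [5]. Prokof'ev and Svistunov obtained a related formula [6]. The question is whether $\rho_s$ survives up to the bulk transition in an infinitely long sample.

For classical spins this was studied numerically by merging one longitudinal row into a single spin [7]. Masaki-Kato, Yunoki, and Hirashima turned to hard-core bosons, where they imitated the merged row by a large transfer integral $t^*=L_zt$ [8]. Their simulations, at lengths $L_z$ up to about $10^3$, showed a response persisting to the bulk transition. They concluded that it persists as $L_z\to\infty$.

The closest rigorous results known to us concern bulk systems. Chayes proved that the stiffness of the classical planar XY model is discontinuous [9]. For the spin-1/2 model, Dyson, Lieb, and Simon proved condensation in three dimensions [10]. Benassi, Lees, and Ueltschi proved Ginibre-type inequalities, extending work of Gallavotti [11]. Heeney, Lis, Ryan, and Ueltschi recently proved the Simon-Lieb inequality through a dimer representation, and deduced a dichotomy between exponential and at most algebraic decay [12]. These works do not bound the longitudinal stiffness of a long sample.

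In this study we prove such bounds for the quantum model with a rigid row. In a film, the onset of superfluidity coincides exactly with the loss of exponential decay in the plane, however long the sample is (Theorem 1). In a bar, superfluidity survives whenever the bulk is condensed (Theorem 2). The fast row of Ref. [8], in contrast, fails to suppress phase slippage in the one-dimensional limit (Theorem 3).

Section II defines the model and develops the method. Section III treats the film, the bar, and the dependence on $t^*$. Section IV gives our conclusions.

## II. Model and method

### A. Model without phase slippage

With the Pauli operators $X=b+b^\dagger$ and $Y=i(b^\dagger-b)$, the Hamiltonian at zero chemical potential is

$$
H=-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm H.c.})=-J\sum_{\langle xy\rangle}(X_xX_y+Y_xY_y),\qquad J=t/2. \tag{1}
$$

To *pin* a site $p$ at angle $\alpha$ means to replace $(X_p,Y_p)$ by $(\cos\alpha,\sin\alpha)$. Bonds between pinned sites are dropped. Pinning is the limit of an infinite field in the direction $\alpha$ [11]. The angle is $0$ unless stated otherwise.

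The sample is the torus $\mathbb Z_L^{d-1}\times\mathbb Z_{L_z}$, with $d=2$ for a film and $d=3$ for a bar. Throughout, $L\ge3$ and $L_z\ge4$ is even. The row $\{0\}\times\mathbb Z_{L_z}$ is pinned at one common angle, whose value is immaterial by symmetry. This rigid row is the direct analogue of the merged spin of Ref. [7]. There remain $N_\perp=L^{d-1}-1$ rows.

Let $F(a)$ be the free energy with a phase $a$ on every longitudinal bond. In the worldline expansion, let $w_z$ be the net number of hops from layer $z$ to layer $z+1$, and put $\mathcal D=\sum_zw_z$. The superfluid density is

$$
\rho_s=\frac{F''(0)}{2tL_zN_\perp}=\frac{\mathbb E\,\mathcal D^2}{2t\beta L_zN_\perp}. \tag{2}
$$

This is the estimator of Ref. [8] with $t/t^*$ set to zero.

We call $T$ *normal* if $\langle b_x^\dagger b_y\rangle$ decays exponentially in an infinite-volume limit of unpinned $d$-dimensional tori. Lemma 4 shows that the choice of limit does not matter. In the plane, the end of the normal regime is the BKT transition.

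### B. Method: pinned phases

All products below are ordered in imaginary time $s\in[0,\beta]$.

**Lemma 1** [11]. *Add to $H$ the fields $-\sum_x(h_xX_x+h'_xY_x)$ with $h_x,h_x'\ge0$. Let $U,V$ be products of operators $Y_x(s)$, and $W$ a product of operators $X_x(s)$. Then*

$$
\langle U\rangle\ge0,\qquad\langle UV\rangle\ge\langle U\rangle\langle V\rangle,\qquad\langle UW\rangle\le\langle U\rangle\langle W\rangle .
$$

*The same holds with $X$ and $Y$ interchanged.*

*Proof.* We recall the argument of Ref. [11], which works for any number of times. Represent $X=\sigma^z$ and $Y=\sigma^x$. Then $Y$ and $e^{-sH}$ have nonnegative entries, giving the first claim.

On two copies put $O^\pm=O\otimes1\pm1\otimes O$. In the basis $|00\rangle\pm|11\rangle$, $|01\rangle\pm|10\rangle$, the matrices $X^\pm$, $Y^+$, and $-Y^-$ are nonnegative, and hence so is $-H^+$. Now $\langle UV\rangle-\langle U\rangle\langle V\rangle=\frac12\langle U^-V^-\rangle$, and similarly for $W$. The operator $U^-$ is a positive combination of monomials in $Y^\pm$, each with an odd number of factors $Y^-$. Counting signs gives the other claims. ∎

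Thus $Y$ correlations decrease when sites are pinned at $0$ and increase when sites are pinned at $\pi/2$. The reverse holds for $X$ correlations.

If $h'=0$, rotating all fields together gives the Ward identity

$$
\langle X_x\rangle=\sum_yh_y\int_0^\beta\langle Y_x(0)Y_y(s)\rangle\,ds. \tag{3}
$$

For fields no larger than those produced by pinned neighbors, $\|Y_xHY_x-H\|\le2dt$. Jensen's inequality in the spectral representation then gives

$$
\langle Y_x(s)Y_x(0)\rangle\ge e^{-2d\beta t}. \tag{4}
$$

Let $\Omega$ be the pinned set. For $P\subset\Omega$ let $I_P=J\sum_{p\in P}\sum_{x\sim p,\ x\text{ unpinned}}Y_x$. For disjoint $P,P'\subset\Omega$ define

$$
C_\Omega(P,P')=\int_0^\beta\!\!\int_0^\beta\langle I_P(s)I_{P'}(s')\rangle\,ds\,ds'\ \ge0 .
$$

Let $Q_p$ be the net number of bosons emitted by $p$. Rotating $p$ by $\alpha$ multiplies a worldline weight by $e^{i\alpha Q_p}$, so $C_\Omega(P,P')=-\mathbb E\,Q_PQ_{P'}$.

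We also define the torque $\tau_\Omega(P|\Gamma)=\beta\langle I_P\rangle$. Here an additional set $\Gamma$, neither meeting nor adjacent to $\Omega$, is pinned at $\pi/2$. We omit the subscript when $\Omega=P\cup P'$ in $C$, or $\Omega=P$ in $\tau$. Finally, $m_x^P$ denotes $\langle X_x\rangle$ with only $P$ pinned, and $m_x^P=1$ for $x\in P$.

**Lemma 2.**

*(a) $C_\Omega(P,P')$ is nonincreasing in $\Omega$.*

*(b) If $\Gamma$ separates $\Omega_1\supset P$ from $\Omega_2\supset P'$, then*

$$
C_{\Omega_1\cup\Omega_2}(P,P')\le\tau_{\Omega_1}(P|\Gamma)\,\tau_{\Omega_2}(P'|\Gamma).
$$

*(c) $m_x^P$ is nondecreasing and subadditive in $P$. If $\Gamma$ separates $x$ from $P$, then $m_x^P\le\tau(P|\Gamma)\,m_x^\Gamma$.*

*(d) If $\varphi=1$ on $P$ and $\varphi=0$ on $\Gamma$, then $\tau(P|\Gamma)\le\frac\pi2\beta t\,\mathcal E(\varphi)$, where $\mathcal E(\varphi)=\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2$.*

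*Proof.* (a) Further pinning decreases each term of $C$ and may delete nonnegative terms.

(b) Pinning $\Gamma$ at $\pi/2$ increases each term. It also decouples the two sides, so that each term factorizes.

(c) Monotonicity follows from Lemma 1. By Eq. (3), $m_x^{P}=\int\langle Y_x(0)I_P(s)\rangle ds$. For a disjoint union, split $I_{P\cup P'}=I_P+I_{P'}$ and apply the argument of (a) to each part. The argument of (b) gives the last claim, since $\langle Y_x\rangle=m_x^\Gamma$ when $\Gamma$ is pinned at $\pi/2$.

(d) Let $G(\theta)$ be the free energy at relative angle $\theta$ between $P$ and $\Gamma$. It is even, and $\tau=\beta G'(\pi/2)$. A change $\delta$ of $\theta$ is gauge equivalent to bond phases $\delta(\varphi_x-\varphi_y)$. Each bond operator has norm at most $t$, so $G''\le\langle\partial_\delta^2H\rangle\le t\,\mathcal E(\varphi)$ at every $\theta$. Integrate from $G'(0)=0$. ∎

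The next lemma uses the representation of the XY model by matchings [12,13]. Part (a) rests on a Lee-Yang property of the type found by Suzuki and Fisher [14].

**Lemma 3.**

*(a) $\tau(P|\Gamma)\le2C(P,\Gamma)$.*

*(b) If $\Omega$ consists of complete longitudinal rows, then*

$$
\mathbb E\,\mathcal D^2\ge\sum_{\{p,p'\}\subset\Omega}C_\Omega(p,p')\,|z_p-z_{p'}|^2,
$$

*where $|\cdot|$ is the distance on the ring.*

*Proof.* Approximate $e^{-\beta H}$ by a Trotter product of the factors $1+\delta t\,b_x^\dagger b_y$, $1+\delta Je^{i\alpha_p}b_x^\dagger$, and $1+\delta Je^{-i\alpha_p}b_x$. The last two occur once per time step for each bond $px$ with $p$ pinned.

Give each unpinned site a cycle with two consecutive vertices for every factor in the product: an odd vertex for $b^\dagger$ and an even one for $b$. After expansion, the trace at one site is that of a word in $b,b^\dagger$. It equals $2$ for the empty word, $1$ for a cyclically alternating word, and $0$ otherwise. This is exactly the number of perfect matchings of the cycle with the used vertices deleted.

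The approximant is therefore a monomer-dimer partition function. Cycle edges have weight $1$, hops are edges of weight $\delta t$, and the field factors are monomers. Convergence as $\delta\to0$ is locally uniform in complex angles and bond phases, so moments converge as well.

(a) Put $P$ at angle $\theta/2$ and $\Gamma$ at $-\theta/2$. For $|{\rm Re}\,\theta|<\pi$, all nonzero monomer weights have positive real part. The Heilmann-Lieb theorem [15] states that a monomer-dimer partition function with nonnegative edge weights cannot vanish when all monomer weights have positive real part. Hurwitz's theorem allows for the zero weights and the Trotter limit. Hence $Z(\theta)\ne0$ in this strip.

The function $Z$ is even and $2\pi$-periodic, and $|Z|\le\exp({\rm const}\cdot e^{|{\rm Im}\,\theta|/2})$. It is thus an entire function of $\cos\theta$ of order at most $1/2$, with zeros only in $(-\infty,-1]$. Hadamard's theorem gives

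$$
Z(\theta)=Z(0)\prod_i[1-c_i(1-\cos\theta)],\qquad0<c_i\le\tfrac12 .
$$

Since $Q_P=-Q_\Gamma$, we have $C(P,\Gamma)=\mathbb EQ_P^2=\sum_ic_i$. Also $\tau=\sum_ic_i/(1-c_i)\le2\sum_ic_i$.

(b) Take two independent matchings at zero angles. Orient the edges of the first from even to odd and those of the second from odd to even. Their symmetric difference consists of directed paths and cycles $\gamma$. Exchanging the two matchings on one component preserves the weight and reverses that component. The orientations are therefore independent and unbiased.

A component contributes its longitudinal displacement $D_\gamma$ to $\mathcal D-\mathcal D'$. A path contributes $+1$ to $Q-Q'$ at its start and $-1$ at its end. Consequently

$$
2\,{\rm Var}\,\mathcal D=\mathbb E\sum_\gamma D_\gamma^2,\qquad-2\,{\rm Cov}(Q_p,Q_{p'})=\mathbb E\,\#\{\text{paths joining }p,p'\}.
$$

Each such path has $|D_\gamma|\ge|z_p-z_{p'}|$. Let $\delta\to0$, where the means vanish. ∎

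We now characterize the normal regime by a quantity at a single scale. The iteration is that of Simon and Lieb [16], applied to pinned boxes. Distances are in the maximum norm. Put

$$
B_\ell=\{|x|\le\ell\},\quad\Gamma_\ell=\{|x|=4\ell\},\quad g_\ell=C(B_\ell,\Gamma_\ell),\quad M=5^d-3^d .
$$

The number $g_\ell$ depends only on the region between $B_\ell$ and $\Gamma_\ell$.

**Lemma 4.** *$T$ is normal if and only if $g_\ell\le1/(4M)$ for some $\ell$. In that case, on every unpinned torus with sides larger than $8\ell+1$,*

$$
\langle Y_x(s)Y_y(s')\rangle\le2^{\,1-|x-y|/4\ell}. \tag{5}
$$

*Proof.* The set $y+\Gamma_\ell$ is covered by $M$ translates of $B_\ell$, centered at points $y_j$ with $|y_j-y|=4\ell$. For $|x-y|>4\ell$, Lemmas 2(c) and 3(a) give

$$
m_x^{y+B_\ell}\le2g_\ell\,m_x^{y+\Gamma_\ell}\le2g_\ell\sum_{j=1}^Mm_x^{y_j+B_\ell}.
$$

If $2g_\ell M\le1/2$, iteration yields $m_x^{y+B_\ell}\le2^{-n}$ whenever $|x-y|>4\ell n$. By symmetry and Lemma 1, $\langle Y_x(s)Y_y(s')\rangle=\langle X_x(s)X_y(s')\rangle\le m_x^{y+B_\ell}$. This proves Eq. (5). Since $\langle Y_xY_y\rangle=2\langle b_x^\dagger b_y\rangle$, $T$ is normal.

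Conversely, apply Lemma 1 with $U=Y_x(s)Y_y(0)$ and $V=Y_x(s)Y_x(0)$. With Eq. (4), it gives $\langle Y_x(s)Y_y(0)\rangle\le e^{2d\beta t}\langle Y_xY_y\rangle$; a comparison of this kind also appears in Ref. [12]. Unpinning increases $Y$ correlations. So $g_\ell$ is at most a constant times a sum of $O(\ell^{2d-2})$ bulk correlations at distances at least $3\ell-2$. At a normal temperature, $g_\ell\to0$. ∎

### C. Method: superfluid density

Label the unpinned rows by $\sigma$. Let $h_\sigma$ be the field that the rigid row exerts on row $\sigma$, and let $m_\sigma=\langle X_{\sigma,z}\rangle$. Put $\mu=\frac14\beta t\,e^{-2d\beta t}$. The first inequality below is in the spirit of Josephson's relation between stiffness and condensate [17].

**Lemma 5.** *For every $L$, every even $L_z$, and every $T>0$,*

$$
\rho_s\ge\frac1{4N_\perp}\sum_\sigma m_\sigma^2\ge\frac{\mu^2}{4N_\perp},\qquad
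\frac{F(a)-F(0)}{L_z}\ge\frac{t\mu^2}2(1-\cos a). \tag{6}
$$

*Proof.* We extend the Gaussian domination argument of Ref. [10] from translations to Euclidean motions. Write $\mathbf S=(X,Y)$. Let $g$ be the motion $\mathbf S_\sigma\mapsto R_a\mathbf S_\sigma+\mathbf v_\sigma$, where $R_a$ is the rotation by $a$. Assign $g_z\in\{1,g,g^{-1}\}$ to each layer of longitudinal bonds, and replace their energy by

$$
\frac J2\sum_{\sigma,z}|\mathbf S_{\sigma,z}-g_z\mathbf S_{\sigma,z+1}|^2 .
$$

For $g_z\equiv1$ this changes $H$ only by a constant.

In the representation of Lemma 1 all matrices are real and symmetric. For such matrices set

$$
\mathcal Z(A,C;B,D)={\rm Tr}\,e^{A\otimes1+1\otimes B-\sum_i(C_i\otimes1-1\otimes D_i)^2}.
$$

The Trotter formula, the Gaussian identity $e^{-u^2}=\mathbb E\,e^{i\xi u}$, and the Schwarz inequality give [10]

$$
\mathcal Z(A,C;B,D)^2\le\mathcal Z(A,C;A,C)\,\mathcal Z(B,D;B,D).
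$$

Apply this to two opposite cuts of the ring. Since the motions are isometries, both reflected systems carry the identity on the cuts. On the reflected half each $g_z$ is inverted.

Choose an assignment maximizing the partition function, with as few $g_z\ne1$ as possible. If one remained, we could cut through it. Both reflected assignments would be maximizers, and one would have fewer nontrivial layers. Hence $g_z\equiv1$ is a maximizer.

For $g_z\equiv g$, the shifts produce the field $\mathbf f_\sigma=J(1-R_a)^{\mathsf T}\mathbf v_\sigma$ and the constant

$$
\tfrac12L_zJ|\mathbf v|^2=\frac{L_z|\mathbf f|^2}{2t(1-\cos a)}.
$$

Choose $\mathbf f$ along $X$, and start from the field $h-f$. We obtain, for any $f$,

$$
F(a;h)\ge F(0;h-f)-\frac{L_z|f|^2}{2t(1-\cos a)}. \tag{7}
$$

Take $f=t(1-\cos a)m$. Then $F(0;h-f)=F(0;h)+L_zf\cdot m+O(a^4)$, so $F''(0)\ge L_zt|m|^2/2$. This is the first inequality.

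A row adjacent to the rigid one feels the field $t/2$. By Eqs. (3) and (4), its magnetization is at least $\mu$ as long as its field is at least $t/4$. This gives the second inequality. For the third, take $f=t(1-\cos a)\mu\le t/4$ on that row alone. Then $F(0;h-f)\ge F(0;h)+L_zf\mu$, and Eq. (7) applies. ∎

At fixed width, $\rho_s$ is therefore positive at every temperature. The transition must be read from its dependence on $L$.

## III. Results

### A. Film: Anisotropic two-dimensional lattices

**Theorem 1.** *Let $d=2$. There is a continuous function $c(T)>0$ with the following properties.*

*(i) If $T$ is normal, then $\rho_s\le{\rm const}(T)/L$ for all sufficiently large $L$ and all $L_z\ge L$.*

*(ii) If $T$ is not normal, then $\rho_s\ge c(T)$ for all $L\ge3$ and all $L_z\ge10L$.*

*Proof of (i).* We give the argument for general $d$. Let $p_z$ be the pinned site in layer $z$, and let $k(n)=\mathbb E\,w_0w_n$. Particle conservation gives $w_z-w_{z-1}=Q_{p_z}$. For $n\ne0$ it follows that

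$$
k(n+1)-2k(n)+k(n-1)=C_\Omega(p_0,p_n).
$$

The second difference of $|n|^2/2$ on the ring equals $1$, except at $n=L_z/2$, where it equals $1-L_z$. Summation by parts therefore gives

$$
\frac{\mathbb E\,\mathcal D^2}{L_z}=\sum_nk(n)=L_z\,k(L_z/2)+\frac12\sum_{n\ne0}|n|^2C_\Omega(p_0,p_n). \tag{8}
$$

Equation (5) remains true after pinning, by Lemma 1. The last sum is thus bounded independently of $L$ and $L_z$.

Up to sign, $k(L_z/2)$ is the time-integrated correlation of the currents $J\sum(X_xY_y-Y_xX_y)$ through two opposite cuts. In the representation of Lemma 1, $X$ is diagonal with entries $\pm1$ and all other factors are nonnegative. Deleting the two $X$ operators from a term therefore gives an upper bound on its modulus. By Eq. (5),

$$
|k(L_z/2)|\le{\rm const}\cdot N_\perp^2\,2^{-L_z/8\ell}.
$$

For $L_z\ge L$, Eq. (8) is bounded, and $\rho_s\le{\rm const}/N_\perp$.

*Proof of (ii).* Write $R_j=\{j\}\times\mathbb Z_{L_z}$. Cutting the tube along the rigid row turns it into the strip $[0,L]\times\mathbb Z_{L_z}$ with $R_0$ and $R_L$ pinned. The Hamiltonian is unchanged. Put

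$$
\kappa=C(R_0,R_L)/L_z .
$$

We first show that many paths cross the strip, and then that many of them travel far along it.

*Step 1: a lower bound on $\kappa$.* Lemma 4 gives $g_L>1/64$. Place $B_L$ and $\Gamma_L$ in the cylinder $[-4L,4L]\times\mathbb Z_{L_z}$. Let $S\subset R_{4L}$ be the right side of $\Gamma_L$ without its corners. By the symmetry of the square, $S$ contributes one quarter of $g_L$.

Pin the remainder of $R_{4L}$, which does not affect the interior of the square. Then release $\Gamma_L\setminus R_{4L}$. Lemma 2(a) and (b), with the separating row $R_{3L}$, give

$$
g_L\le4\,\tau(B_L|R_{3L})\;\tau_{R_{4L}}(S|R_{3L}).
$$

For the first torque, let $\varphi$ fall linearly in $|x|$ from $1$ at $|x|=L$ to $0$ at $|x|=3L$. It changes by $1/2L$ across $32L^2$ bonds, so $\mathcal E(\varphi)=8$. By Lemma 2(d), this torque is at most $4\pi\beta t$.

The second torque refers to a strip of width $L$. By translation invariance and Lemma 3(a), it is at most $2|S|\kappa\le16L\kappa$. Hence $g_L\le256\pi\beta t\,L\kappa$, and

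$$
\kappa\ge\kappa_0:=\frac{2^{-16}}{\beta t\,L}. \tag{9}
$$

*Step 2: few paths cross straight.* Put

$$
\varepsilon=\tfrac18\exp[-2^{23}(\beta t)^3],
$$

and suppose that $\varepsilon L\ge1$. Let $r\ge0$ be the largest integer with $2r+1\le\varepsilon L$, so that $r+1\ge\varepsilon L/3$. Take $p=(0,0)$, $S_r=\{L\}\times[-r,r]$, and $\Gamma=R_{\lfloor L/2\rfloor}$.

Release $R_L\setminus S_r$ and separate along $\Gamma$. This gives

$$
C_{R_0\cup R_L}(p,S_r)\le\tau_{R_0}(p|\Gamma)\,\tau(S_r|\Gamma).
$$

A linear $\varphi$ and translation invariance bound the first factor by $\frac\pi2\beta t/\lfloor L/2\rfloor\le3\pi\beta t/2L$.

For the second factor, let $\varphi$ depend on the distance $n$ from $(L,0)$. Take $\varphi=1$ for $n\le r$ and $\varphi=0$ for $n\ge\lceil L/2\rceil$. Between levels $n$ and $n+1$, let it drop by $1/[(2n+1)\Lambda]$, where

$$
\Lambda=\sum_{n=r}^{\lceil L/2\rceil-1}\frac1{2n+1}\ge\frac12\ln\frac1\varepsilon .
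$$

These two levels are joined by $4n+3\le3(2n+1)$ bonds, so $\mathcal E(\varphi)\le3/\Lambda$. The second factor is then at most $3\pi\beta t/\ln(1/\varepsilon)$. Altogether,

$$
C_{R_0\cup R_L}(p,S_r)\le\frac{45(\beta t)^2}{L\ln(1/\varepsilon)}\le\frac{\kappa_0}2. \tag{10}
$$

*Step 3: the displacement.* The sum of $C_{R_0\cup R_L}(p,p')$ over $p'\in R_L$ equals $\kappa$. By Eqs. (9) and (10), the sites with $|z_{p'}|\ge r+1$ contribute at least $\kappa_0/2$. Lemma 3(b), summed over the $L_z$ translates of $p$, gives

$$
\mathbb E\,\mathcal D^2\ge L_z(\varepsilon L/3)^2\,\kappa_0/2 .
$$

Equation (2) now yields $\rho_s\ge2^{-22}\varepsilon^2/(\beta t)^2$. In the remaining case $\varepsilon L<1$, Lemma 5 gives $\rho_s\ge\mu^2\varepsilon/4$. Take $c(T)$ to be the smaller of these two numbers. ∎

Theorem 1 allows $L_z\to\infty$ first, at fixed $L$. If $L\to\infty$ afterwards, $\rho_s$ tends to zero exactly at the normal temperatures of the plane. At all other temperatures it stays above $c(T)$. The limiting response therefore cannot vanish continuously at a positive transition temperature.

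### B. Bar: Anisotropic three-dimensional lattices

Let $L$ be even, and let $V_r$ be a cube of side $r$. Define the bulk condensate density in the *unpinned* system by

$$
n_0=\liminf_{r\to\infty}\ \liminf_{L\to\infty}\ \inf_{L_z\ge L}\ \frac1{r^6}\sum_{x,y\in V_r}\langle b_x^\dagger b_y\rangle .
$$

The volume goes to infinity before $r$ does, so $n_0$ measures off-diagonal long-range order in the infinite crystal. It is positive at low temperature [10]. That proof uses the infrared bound and a sum rule, which hold in any limit of even tori.

**Theorem 2.** *Let $d=3$. If $T$ is normal, then $\rho_s\le{\rm const}(T)/L^2$ for all sufficiently large $L$ and all $L_z\ge L$. At every temperature,*

$$
\liminf_{L\to\infty}\ \inf_{L_z\ge L}\rho_s\ge\frac{n_0}2 .
$$

*Proof.* The upper bound was obtained from Eq. (8). For the lower bound, we show that one rigid row orients the whole cross section.

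In the basis that diagonalizes $X$, the unpinned path integral is a probability measure on histories $X_x(s)=\pm1$. It is symmetric under $X\to-X$. Put $\Phi(f)=\beta^{-1}\int_0^\beta\sum_xf_xX_x(s)\,ds$. For $\sum_xf_x=0$, the infrared bound [10] reads

$$
\|\Phi(f)\|_2^2\le\frac2{\beta t}\,\big(f,(-\Delta)^{-1}f\big).
$$

By Thomson's principle, the last bracket is at most the energy of any flow with divergence $f$.

Let $S$ consist of $L$ consecutive sites of the special row, and let $V$ be the cube formed by their layers. Write $\Phi_S$, $\Phi_V$, and $\Phi_r$ for the averages of $X$ over time and over $S$, $V$, and $V_r\subset V$, respectively.

A unit flow from a point to the uniform distribution on its layer has energy $O(\ln L)$. We use one such flow, of strength $1/L$, in each of the $L$ layers. A unit flow from the uniform distribution on $V_r$ to that on $V$ has energy $O(1/r)$. Hence, uniformly in $L_z$,

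$$
\|\Phi_S-\Phi_V\|_2^2=O\!\left(\frac{\ln L}L\right),\qquad\|\Phi_r-\Phi_V\|_2^2=O\!\left(\frac1r\right). \tag{11}
$$

For $O=r^{-3}\sum_{x\in V_r}X_x$, the Harris inequality [18] gives

$$
\langle O^2\rangle-\|\Phi_r\|_2^2\le\frac\beta{12}\langle[O,[H,O]]\rangle=O(r^{-3}).
$$

Since $\langle X_xX_y\rangle=2\langle b_x^\dagger b_y\rangle$, Eq. (11) implies $\liminf_L\inf_{L_z}\|\Phi_S\|_2\ge\sqrt{2n_0}$.

By Lemma 1, the rigid row produces at least as much magnetization as a field $K/\beta L$ on $S$ alone. That field tilts the path measure by $e^{K\Phi_S}$. Put $\psi(K)=\ln\mathbb E\,e^{K\Phi_S}\ge0$. Then

$$
\frac{1+\sum_\sigma m_\sigma}{L^2}\ge\frac{\mathbb E\,\Phi_Ve^{K\Phi_S}}{\mathbb E\,e^{K\Phi_S}}\ge\psi'(K)-e^K\|\Phi_S-\Phi_V\|_2 .
$$

Convexity gives $\psi'(K)\ge\psi(K)/K$. The symmetry of the measure and the convexity of $u\mapsto\cosh\sqrt u$ give

$$
\psi(K)\ge\ln\cosh(K\|\Phi_S\|_2)\ge K\|\Phi_S\|_2-\ln2 .
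$$

Let $L\to\infty$ and then $K\to\infty$. The mean of $m_\sigma$ is asymptotically at least $\sqrt{2n_0}$, uniformly in $L_z$. Lemma 5 and the Schwarz inequality complete the proof. ∎

### C. $t^*$-dependence

We return to the model of Ref. [8]. No site is pinned, and the special row has transfer integral $t^*$. Let $F^*(a)$ be the free energy with phase $a$ on the ordinary longitudinal bonds and phase $at/t^*$ on the special ones. The estimator of Ref. [8] is $F^{*\prime\prime}(0)/(2tL_zN_\perp)$.

For classical spins, an infinite exchange freezes a row. For hard-core bosons, it drives the row into its own ground state, in which $\langle b\rangle=0$.

**Theorem 3.** *Fix $T>0$ and the cross section, which may be open or periodic.*

*(i) As $t^*\to\infty$ at fixed even $L_z$, the estimator converges to the ordinary winding-number density $\rho_{\rm p}$ of the lattice with the special row deleted.*

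*(ii) If $t^*\to\infty$ and $L_z\to\infty$ in any manner, in particular with $t^*=L_zt$, then for every $a$*

$$
\frac{F^*(a)-F^*(0)}{L_z}\to0 .
$$

*Proof.* Write $H=H_{\rm row}+H_{\rm rest}+H_\perp$, where $H_\perp$ joins the special row to its neighbors.

(i) By the Jordan-Wigner transformation, the lowest energy of $n$ bosons on the row is $-2t^*\sin(\pi n/L_z)/\sin(\pi/L_z)$. With the Perron-Frobenius theorem, this shows that the row has a unique, real ground state, at $n=L_z/2$. Its gap is proportional to $t^*$.

All other terms, including the change caused by the phase $at/t^*$, stay bounded for complex $a$ near zero. As $t^*\to\infty$ they are projected onto this ground state. Both $H_\perp$ and the current of the row project to zero. Thus $F^*(a)-F^*(0)\to F_{\rm rest}(a)-F_{\rm rest}(0)$ uniformly near $a=0$, and the second derivatives converge.

(ii) The operator $H_\perp$ has zero mean in the decoupled Gibbs state. The Gibbs variational principle therefore gives

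$$
F^*(a)\le F_{\rm rest}(a)+F_{\rm row}(at/t^*),\qquad F^*(0)\ge F_{\rm rest}(0)+F_{\rm row}(0)+\langle H_\perp\rangle .
$$

Moving the twist of the ordinary rows to one cut shows that $F_{\rm rest}(a)-F_{\rm rest}(0)\le2tN_\perp$. As in Lemma 2(d), $F_{\rm row}''\le t^*L_z$. Positivity of the worldline weights gives $F^*(a)\ge F^*(0)$. Hence

$$
0\le\frac{F^*(a)-F^*(0)}{L_z}\le\frac{2tN_\perp}{L_z}+\frac{a^2t^2}{2t^*}+\frac{|\langle H_\perp\rangle|}{L_z}. \tag{12}
$$

It remains to show that the last term vanishes. The entropy and the norm of $H-H_{\rm row}$ are $O(L_z)$, uniformly in $t^*$. So $\langle H_{\rm row}\rangle$ exceeds the ground-state energy of the row by only $O(L_z)$.

Consider any limit of the Gibbs states. Its restriction to the row is translation invariant and minimizes the energy density of the XX chain. Such a state is a ground state [19]. The ground state of the infinite XX chain is unique [20], and hence pure with $\langle b\rangle=0$.

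A state with a pure restriction factorizes between that subsystem and its complement. Every bond of $H_\perp$ thus has zero mean in the limit, and $\langle H_\perp\rangle/L_z\to0$. ∎

The contrast with Eq. (6) is direct. With a rigid row, a twist costs a free energy proportional to $L_z$. With $t^*=L_zt$, the cost per unit length disappears. Part (i) also shows that the plateau in $t^*$ reported in Ref. [8] describes an intermediate regime. This does not conflict with the data at the simulated sizes, since the theorem gives no rate of decoupling.

## IV. Conclusions

We have bounded the superfluid density of quasi-one-dimensional hard-core bosons with one rigid row, uniformly in the length. A wide film is superfluid precisely when the infinite plane is outside its exponentially decaying regime. A wide bar is superfluid whenever the bulk is condensed, and its response is $O(L^{-2})$ in the normal regime. The physical picture proposed in Refs. [7,8] is thereby established for a quantum model. The row must, however, be made rigid directly, because an infinitely fast row decouples.

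These results have limitations. Theorem 1 is an equivalence at each temperature, and it does not locate the transition of the plane or prove that one occurs. The numerical value quoted in Ref. [8] is $T_{\rm BKT}\simeq0.686t$. Our constant $c(T)$ is far below the Nelson-Kosterlitz value $T/\pi t$ [21]. Theorem 2 assumes a periodic cross section, whereas Ref. [8] used an open one. It also leaves open any temperatures that are neither normal nor condensed, which are expected to reduce to $T_\lambda$ alone. Theorem 3(ii) concerns a fixed twist, and we have not exchanged its limit with the derivative at $a=0$.

Two problems seem natural to pursue next. One is to obtain the Nelson-Kosterlitz constant in Theorem 1. The other is to connect the equilibrium quantity studied here to the finite-frequency response of a torsional oscillator, which requires a model for the relaxation of supercurrents [22].
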